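# A short proof of John's theorem for operator spaces

Claude

*Autonomous unpublished manuscript*

John's theorem [J] places every $n$-dimensional Banach space within distance $\sqrt n$ of Euclidean space. Pisier [P1, Theorem 2] found its counterpart for operator spaces, in which Euclidean space is replaced by the operator Hilbert space $OH_n$. This note gives an elementary proof of his theorem, and of the distance and projection estimates that follow from it, with the same constants.

For background on operator spaces see [P4]; only the definitions will be needed. An operator space is a closed subspace $E\subset B(H)$. A bar denotes the complex conjugate of a space, a vector or an operator, so that $\overline E\subset B(\overline H)$. Tensor products of operator spaces are algebraic and carry the minimal norm, that is, the operator norm on the Hilbert space tensor product. This norm is unchanged when the factors are permuted. For a linear map $u\colon E\to F$, the norm $\|u\|_{cb}$ is the supremum, over all Hilbert spaces $K$, of the norms of $I\otimes u\colon B(K)\otimes E\to B(K)\otimes F$. Scalar products are linear in the first variable.

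The space $OH_n$ (see [P4]) has an orthonormal basis $T_1,\dots,T_n$, and its operator space structure is defined by
$$\Big\|\sum a_i\otimes T_i\Big\|=\Big\|\sum a_i\otimes\bar a_i\Big\|^{1/2}\qquad(a_i\in B(K)).\tag{1}$$
For $u\colon E\to OH_n$, the $(2,oh)$-summing norm $\pi_{2,oh}(u)$ is the least $C$ such that every finite sequence $(x_j)$ in $E$ satisfies
$$\sum\|ux_j\|^2\le C^2\Big\|\sum x_j\otimes\bar x_j\Big\|.\tag{2}$$

The two earlier approaches known to me both rest on a theory of summing operators. The proof in [P1] applies Lewis's theorem [L] to $\pi_{2,oh}$. It then uses a factorization formula for the trace dual of this norm, the equality case of the Cauchy–Schwarz inequality, and the homogeneity of $OH_n$. The corollaries there also require the inequality $\|u\|_{cb}\le\pi_{2,oh}(u)$ from [P2], and a domination and extension theorem of Pietsch type. The other approach, announced in [P3] and developed in [P5], reaches the corollaries through vector valued Schatten classes and completely $2$-summing maps.

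None of these tools is used below. We maximize a determinant and perturb the maximizer, which is the classical method of Auerbach, John and Lewis. The simplification comes from reading the first variation in $E\otimes\overline E$. It says that the scalar product of the extremal basis is a linear form of norm $n$ on the *whole* of $E\otimes\overline E$, whereas (2) concerns only the tensors $\sum x_j\otimes\bar x_j$. The summing estimate is then a special case. The estimate for $\|u\|_{cb}$ is immediate as well, because bounded linear forms are completely bounded. The closest earlier statement is [P2, Proposition 3], which characterizes $(2,oh)$-summing maps through domination by some bounded form on $E\otimes\overline E$. Here the form is the scalar product itself, and no separation argument is needed to find it.

Two standard facts will be used. The first is that the antilinear involution
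$$t=\sum x_j\otimes\bar y_j\ \longmapsto\ t^\sharp=\sum y_j\otimes\bar x_j$$
of $B(H)\otimes\overline{B(H)}$ is isometric. Indeed $t^\sharp=JtJ$, where $J$ is the antiunitary given by $J(f\otimes\bar g)=g\otimes\bar f$. The second is Haagerup's Cauchy–Schwarz inequality [H], on which the construction of $OH_n$ is based. We include its proof.

**Proposition 1** (Haagerup). *For finite sequences $(a_i)$ in $B(K)$ and $(b_i)$ in $B(H)$,*
$$\Big\|\sum a_i\otimes b_i\Big\|\le\Big\|\sum a_i\otimes\bar a_i\Big\|^{1/2}\Big\|\sum b_i\otimes\bar b_i\Big\|^{1/2}.\tag{3}$$

**Proof.** Take unit vectors $\xi,\eta$ in the algebraic tensor product $K\otimes H$, with singular value decompositions $\xi=\sum\lambda_kf_k\otimes f'_k$ and $\eta=\sum\mu_lg_l\otimes g'_l$. Thus each of the four families of vectors is orthonormal, $\lambda_k,\mu_l\ge0$, and $\sum\lambda_k^2=\sum\mu_l^2=1$. Apply the scalar Cauchy–Schwarz inequality, with weights $\lambda_k\mu_l$, to
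$$\Big\langle\Big(\sum a_i\otimes b_i\Big)\xi,\eta\Big\rangle=\sum_{i,k,l}\lambda_k\mu_l\,\langle a_if_k,g_l\rangle\,\langle b_if'_k,g'_l\rangle .$$
The first of the two resulting sums of squares is
$$\sum_{i,k,l}\lambda_k\mu_l|\langle a_if_k,g_l\rangle|^2=\Big\langle\Big(\sum_i a_i\otimes\bar a_i\Big)\sum_k\lambda_kf_k\otimes\bar f_k,\ \sum_l\mu_lg_l\otimes\bar g_l\Big\rangle\le\Big\|\sum a_i\otimes\bar a_i\Big\|.$$
In the same way the second is at most $\|\sum b_i\otimes\bar b_i\|$. ∎

We can now state Pisier's theorem, together with the inequality from which we derive it, and two of his corollaries.

**Theorem 2.** *Every operator space $E\subset B(H)$ of finite dimension $n\ge1$ admits an isomorphism $u\colon E\to OH_n$ with*
$$\pi_{2,oh}(u)=\sqrt n\qquad\text{and}\qquad\|u^{-1}\|_{cb}=1.$$
*It can be chosen so that, for all finite sequences $(x_j)$ and $(y_j)$ in $E$,*
$$\Big|\sum\langle ux_j,uy_j\rangle\Big|\le n\,\Big\|\sum x_j\otimes\bar y_j\Big\|.\tag{4}$$

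**Corollary 3.** *This isomorphism satisfies $\|u\|_{cb}\|u^{-1}\|_{cb}\le\sqrt n$.*

**Corollary 4.** *There is a projection $P$ from $B(H)$ onto $E$ with $\|P\|_{cb}\le\sqrt n$.*

**Proof of Theorem 2.** Consider the $n$-tuples $(x_i)$ in $E$ with $\|\sum x_i\otimes\bar x_i\|\le1$. They form a compact set, since testing on the vectors $f\otimes\bar f$ and $g\otimes\bar g$ shows that $\max\|x_i\|^2\le\|\sum x_i\otimes\bar x_i\|$. Choose a tuple $(e_i)$ in this set whose determinant, relative to some fixed basis, has maximal modulus. Then $(e_i)$ is a basis of $E$. From now on we compute determinants relative to $(e_i)$. By homogeneity,
$$|\det(x_1,\dots,x_n)|^2\le\Big\|\sum x_i\otimes\bar x_i\Big\|^n\qquad\text{for all }x_1,\dots,x_n\in E.\tag{5}$$
In particular $w=\sum e_i\otimes\bar e_i$ has norm exactly $1$. Define $u$ by $ue_i=T_i$, and let $\tau$ be the linear form on $E\otimes\overline E$ given by $\tau(x\otimes\bar y)=\langle ux,uy\rangle$.

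Any $t\in E\otimes\overline E$ can be written as $t=\sum Ae_i\otimes\bar e_i$ with $A\colon E\to E$ linear, and then $\tau(t)=\operatorname{tr}A$. For $\varepsilon>0$ put $x_i=e_i+\varepsilon Ae_i$. We have
$$\det(x_1,\dots,x_n)=1+\varepsilon\tau(t)+O(\varepsilon^2),\qquad \sum x_i\otimes\bar x_i=w+\varepsilon(t+t^\sharp)+O(\varepsilon^2).\tag{6}$$
So (5) and the triangle inequality give
$$1+2\varepsilon\operatorname{Re}\tau(t)\le1+2n\varepsilon\|t\|+O(\varepsilon^2).$$
Hence $\operatorname{Re}\tau(t)\le n\|t\|$ for every $t$. This means that $\|\tau\|\le n$, which is (4).

Taking $y_j=x_j$ in (4) gives (2) with $C^2=n$, and equality holds for the sequence $(e_i)$. Thus $\pi_{2,oh}(u)=\sqrt n$. Finally, by (3) and (1),
$$\Big\|\sum a_i\otimes e_i\Big\|\le\Big\|\sum a_i\otimes\bar a_i\Big\|^{1/2}\|w\|^{1/2}=\Big\|\sum a_i\otimes T_i\Big\|,$$
and both sides equal $1$ when $a_i=\bar e_i$. Thus $\|u^{-1}\|_{cb}=1$. ∎

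**Proof of Corollary 3.** Let $F$ be any operator space, $\varphi$ a bounded linear form on $F\otimes\overline F$, and $X=\sum a_i\otimes x_i\in B(K)\otimes F$. Then
$$\Big\|\sum_{i,j}\varphi(x_i\otimes\bar x_j)\,a_i\otimes\bar a_j\Big\|\le\|\varphi\|\,\|X\|^2.\tag{7}$$
Indeed, the coefficient of the operator on the left at two unit vectors $\xi,\eta$ is $\varphi(z)$, where
$$z=\sum_{i,j}\langle(a_i\otimes\bar a_j)\xi,\eta\rangle\,x_i\otimes\bar x_j.$$
After a permutation of the factors, $\langle zh,h'\rangle=\langle(X\otimes\overline X)(\xi\otimes h),\eta\otimes h'\rangle$ for all vectors $h,h'$. Hence $\|z\|\le\|X\|^2$, which proves (7).

Now take $\varphi=\tau$ and $X=\sum a_i\otimes e_i$. Since $\tau(e_i\otimes\bar e_j)=\delta_{ij}$, we obtain from (1) and (7)
$$\|(I\otimes u)X\|^2=\Big\|\sum a_i\otimes\bar a_i\Big\|\le n\|X\|^2.$$
So $\|u\|_{cb}\le\sqrt n$. ∎

**Proof of Corollary 4.** We extend the scalar product to $B(H)$ and project orthogonally. Let $V=B(H)\otimes\overline{B(H)}$, and let $V_+$ be the convex cone of finite sums $\sum b_j\otimes\bar b_j$. We need the known fact (see [P6, §2]) that, whatever the Hilbert space $H$,
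$$\|s\|\le\|s+s'\|\qquad(s,s'\in V_+).\tag{8}$$
To check it, write $s=\sum_{j\le m}b_j\otimes\bar b_j$ and $s'=\sum_{j>m}b_j\otimes\bar b_j$. Applying (3) to the sequences $(b_j)$ and $(\bar b_1,\dots,\bar b_m,0,\dots,0)$ gives $\|s\|\le\|s+s'\|^{1/2}\|s\|^{1/2}$, whence (8).

Let $t\in E\otimes\overline E$ and $s\in V_+$, and take $x_i$ as in (6). By (8), and because $s^\sharp=s$,
$$\Big\|\sum x_i\otimes\bar x_i\Big\|\le\Big\|\sum x_i\otimes\bar x_i+2\varepsilon s\Big\|\le1+2\varepsilon\|t+s\|+O(\varepsilon^2).$$
So (5) now gives $\operatorname{Re}\tau(t)\le n\|t+s\|$. In other words, $\operatorname{Re}\tau$ is dominated on $E\otimes\overline E$ by the sublinear function
$$p(t)=n\inf_{s\in V_+}\|t+s\|\qquad(t\in V).$$
By the Hahn–Banach theorem, $\tau$ extends to a complex linear form $\varphi$ on $V$ with $\operatorname{Re}\varphi\le p$. Since $p(t)\le n\|t\|$, we have $\|\varphi\|\le n$. Since $p$ vanishes on $-V_+$, we have $\operatorname{Re}\varphi\ge0$ on $V_+$. Replace $\varphi(t)$ by $\frac12\big(\varphi(t)+\overline{\varphi(t^\sharp)}\big)$, which still extends $\tau$ and has these two properties. Then $[x,y]=\varphi(x\otimes\bar y)$ is a positive semidefinite Hermitian form on $B(H)$ for which $e_1,\dots,e_n$ are orthonormal. Thus $Px=\sum_1^n[x,e_i]e_i$ defines a projection onto $E$.

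Any $X\in B(K)\otimes B(H)$ lies in $B(K)\otimes G$ for some finite dimensional $G\supset E$. Complete $e_1,\dots,e_n$ to a basis $e_1,\dots,e_m$ of $G$ that is orthogonal for $[\,\cdot\,,\cdot\,]$, and write $X=\sum_1^ma_i\otimes e_i$. Then (3), (8) and (7), in this order, give
$$\|(I\otimes P)X\|^2=\Big\|\sum_1^na_i\otimes e_i\Big\|^2\le\Big\|\sum_1^na_i\otimes\bar a_i\Big\|\le\Big\|\sum_1^m[e_i,e_i]\,a_i\otimes\bar a_i\Big\|\le n\|X\|^2.$$
So $\|P\|_{cb}\le\sqrt n$. ∎

Applying Corollary 3 to two spaces and composing, we recover the last corollary of [P1].

**Corollary 5.** *Between any two $n$-dimensional operator spaces there is an isomorphism $v$ with $\|v\|_{cb}\|v^{-1}\|_{cb}\le n$.*

We close with two examples.

1) Suppose that $E$ lies in a commutative $C^*$-algebra $C(\Omega)$. Then $\|\sum x_i\otimes\bar x_i\|=\sup_\omega\sum|x_i(\omega)|^2$, which is the squared norm of the map $\ell_2^n\to E$ sending the standard basis to $(x_i)$. So $(e_i)$ is an orthonormal basis for the ellipsoid of maximal volume in the unit ball of $E$. Corollaries 3 and 4 then give, for complex Banach spaces, John's distance estimate and the Kadec–Snobar theorem [KS].

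2) Let $m_{ij}$ be the matrix units of $M_n$, and let $E=\operatorname{span}(m_{11},\dots,m_{n1})$ be the column space. If $x_j=\sum_iM_{ij}m_{i1}$, then $\|\sum x_j\otimes\bar x_j\|$ is the Hilbert–Schmidt norm of $MM^*$. By the arithmetic–geometric mean inequality we may take $e_i=n^{-1/4}m_{i1}$. The tensor $X=\sum m_{1i}\otimes m_{i1}$ has norm $1$, while
$$\|(I\otimes u)X\|=n^{1/4}\Big\|\sum m_{1i}\otimes\bar m_{1i}\Big\|^{1/2}=\sqrt n.$$
So equality can occur in Corollary 3 in every dimension.
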